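\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,enumitem,titlesec,hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{para}[defn]{}
\newtheorem{egg}[defn]{Example}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{assumption}[defn]{Assumption}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theo}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\V}{\mathscr{V}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\h}{\mathscr{H}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\Set}{\mathsf{Set}}
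\newcommand{\Top}{\mathsf{Top}}
\newcommand{\Haus}{\mathsf{Haus}}
\newcommand{\Born}{\mathsf{Born}}
\newcommand{\Alg}{\text{-}\mathsf{Alg}}
\newcommand{\Mul}{\mathsf{Mul}}

\titleformat{\section}{\normalsize\bfseries}{\thesection}{1em}{}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\textbf{Tensor products and a structure theorem for\\ locally bounded enriched categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if $\C$ and $\D$ are locally $\alpha$-bounded categories enriched over a locally bounded closed category $\V$, then the right adjoints $\C^\op\to\D$ are reflective among all $\V$-functors and form a locally $\alpha$-bounded $\V$-category $\C\boxtimes\D$. This carries the theorem of Freyd and Kelly on categories of continuous functors from small domains to large ones, such as the opposite of the category of topological spaces. We show that $\boxtimes$ is a symmetric tensor product extending that of locally presentable categories. We also prove a structure theorem: the locally $\alpha$-bounded $\V$-categories are exactly the $\alpha$-bounded reflections of topological $\V$-categories over powers of $\V$. For ordinary categories we obtain a converse to the Freyd--Kelly theorem, namely that the cowellpowered locally bounded categories are exactly the small-orthogonality classes in fibre-small topological categories over many-sorted sets. Finally, we show that local boundedness passes to algebras for bounded monads and to bilimits, and we give counterexamples marking where the analogy with local presentability ends.
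\end{abstract}

\section{Introduction}

Freyd and Kelly \cite{FreydKelly} introduced their boundedness conditions in order to solve the \emph{continuous functor problem}: given a small category $\A$ with a class of cones, are the functors $\A\to\D$ that send these cones to limits reflective among all functors? They gave a positive answer for a class of categories $\D$ containing both the locally presentable categories and the category $\Top$ of topological spaces. Kelly \cite[Chapter 6]{Kelly} replaced their cowellpoweredness hypothesis by the existence of large cointersections, called the resulting categories \emph{locally bounded}, and used them as bases of enrichment. Lucyshyn-Wright and Parker \cite{LP} then defined locally bounded $\V$-categories and enriched the theorems of Freyd and Kelly, seeking a theory parallel to that of local presentability.

Three basic parts of the locally presentable theory have, to our knowledge, had no locally bounded counterpart, even for $\V=\Set$. Locally presentable categories have a tensor product \cite{Bird}. They are classified, being the small-orthogonality classes in presheaf categories \cite{GU,LPAC}. And they are closed under bilimits and under passage to algebras for accessible monads \cite{Bird,GU,MP}. The usual proofs depend on a small dense subcategory, which is exactly what $\Top$ lacks.

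The purpose of this paper is to supply all three parts, over any locally bounded closed category $\V$ and with control of the cardinal. The main result (Theorems \ref{main} and \ref{universal}) solves the continuous functor problem for large domains. If $\C$ and $\D$ are locally $\alpha$-bounded, then \emph{every} $\V$-functor $\C^\op\to\D$ has a reflection into the right adjoints, and these form a locally $\alpha$-bounded $\V$-category $\C\boxtimes\D$, which is a tensor product of $\C$ and $\D$. (When $\C$ is $\E$-cowellpowered, the right adjoints are just the continuous $\V$-functors.) The second result (Theorems \ref{structure} and \ref{converse}) identifies all locally bounded $\V$-categories in terms of topological functors. In the original setting of Freyd and Kelly it says that their theorem on orthogonal subcategories, applied to topological categories, already produces every example. The third result (Theorem \ref{algebras} and its corollaries) concerns bilimits and algebras for monads; the latter topic was set aside in \cite{LP}.

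The closest earlier work is as follows. The description of a tensor product by dual adjunctions is familiar for complete lattices \cite{Shmuely} and for locally presentable categories \cite{Bird}, and Brandenburg \cite{Brandenburg} studied continuous functors on $\Top^\op$ by means of an explicit large sketch. Totality alone does not suffice for our main result. Indeed, the tensor of two monads on $\Set$ need not exist \cite{BGLS}, so the reflection may fail to exist even when $\C$ and $\D$ are monadic over $\Set$. Our structure theorem is a bounded and enriched relative of the theorem of Hoffmann, Tholen and Wischnewsky that solid functors are the reflective restrictions of topological functors (see \cite{Tholen,HS}), and it uses a construction of the same kind. Sousa \cite{Sousa} gave a different characterization of cowellpowered locally bounded categories, by unions of bounded objects. The existence of free algebras and of colimits of algebras under boundedness hypotheses goes back to Kelly \cite{Kellytrans} (see also \cite{Pres}); what we add is that the algebras are again locally bounded. Our use of factorizations of large sources comes from the theory of topologically algebraic functors \cite{BT,HS}, \cite[\S\S15, 25]{AHS}.

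The paper is arranged as follows. Section \ref{notation} recalls what we need from \cite{LP}. In Section \ref{sources} we study the \emph{parts} of a large family of objects, which serve as the subobjects of its nonexistent product. In Section \ref{recognition} we use them to give a criterion for local boundedness that assumes no colimits. We apply this criterion to algebras and bilimits in Section \ref{limits}, to the structure theorem in Section \ref{structuresection}, and to continuous functors in Section \ref{continuous}. Section \ref{tensor} establishes the universal property of $\boxtimes$. In Section \ref{counter} we show that $\boxtimes$ does not preserve cowellpoweredness, so that Kelly's wider definition is really needed, and that it has no internal homs.

\section{Notation and terminology}\label{notation}

Our notation for enriched categories is that of \cite{Kelly}. Thus $V\otimes X$ and $[V,X]$ are tensors and cotensors, while $W\ast D$ and $\{W,D\}$ are weighted colimits and limits. We fix a universe of small sets. Categories are locally small, but we put no bound on the number of their objects. Completeness and continuity refer to small weights. A \emph{source} is a family of morphisms with a common domain, and it \emph{need not be small}. A \emph{sink} is a small family with a common codomain. The letter $\alpha$ denotes a regular cardinal.

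\begin{para}\label{defs}
We recall the definitions of \cite[\S4]{LP}. Let $\V$ be a symmetric monoidal closed category with a proper factorization system $(\E,\M)$ whose left class is stable under tensoring. A \textbf{$\V$-factegory} is a $\V$-category $\C$ with an enriched proper factorization system, also written $(\E,\M)$, such that each $\C(X,-)$ preserves $\M$. It is \textbf{cocomplete} if it has small colimits and conical cointersections of arbitrary families of $\E$-morphisms. In that case $V\otimes X$ preserves $\E$ in each variable. By properness, strong epimorphisms lie in $\E$, and $gf\in\E$ implies $g\in\E$; dually for $\M$.

A sink $(X_k\to X)$ is \textbf{$\E$-tight} if $\coprod_kX_k\to X$ lies in $\E$. An $\M$-sink is one consisting of $\M$-morphisms, and its \textbf{union} is its join among $\M$-subobjects. A $\V$-functor is \textbf{left-class} if it preserves $\E$, and \textbf{right-class} if it preserves $\M$. A left adjoint is left-class iff its right adjoint is right-class, and it then preserves $\E$-tight sinks. A $\V$-functor is \textbf{$\alpha$-bounded} if it sends $\E$-tight $\alpha$-filtered $\M$-sinks to $\E$-tight sinks. For a right-class $\V$-functor this means that it preserves $\alpha$-filtered unions \cite[4.31]{LP}.

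A cocomplete $\V$-factegory $\C$ is \textbf{locally $\alpha$-bounded}, with \textbf{generator} a small set of objects $\G$, if each $\C(G,-)$ with $G\in\G$ is $\alpha$-bounded and each canonical morphism
\[ \varepsilon_X:\textstyle\coprod_{G\in\G}\C(G,X)\otimes G\longrightarrow X \]
lies in $\E$. It is \textbf{locally bounded} if this holds for some $\alpha$. \qed
\end{para}

\begin{assumption}
Throughout, $\V$ is a locally bounded closed category; that is, the ordinary category $\V_0$ is locally bounded with respect to $(\E,\M)$. \qed
\end{assumption}

\begin{para}\label{facts}
We shall use the following known results.
\begin{enumerate}[leftmargin=*]
\item A locally bounded $\V$-category is complete. Its underlying category is locally bounded for the same factorization system, and hence is $\M$-wellpowered \cite[4.27, 6.1]{LP}, \cite[2.5.2]{FreydKelly}.
\item An \textbf{$\alpha$-bounding right adjoint} is an $\alpha$-bounded right-class $\V$-functor $U:\K\to\B$ with a left adjoint $L$, such that $m\in\M$ is invertible whenever $Um$ is. Suppose that $\K$ is a cocomplete $\V$-factegory and $\B$ is locally $\alpha$-bounded with generator $\G$. Then such a $U$ reflects unions, and $\K$ is locally $\alpha$-bounded with generator $L\G$ \cite[4.13, 4.35, 4.37]{LP}.
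\item A right-class right adjoint between locally bounded $\V$-categories is $\beta$-bounded for some $\beta$ \cite[8.4]{LP}.
\item If $\K$ is cotensored and $R:\K\to\V$ preserves cotensors, then $R$ is representable as soon as $\V_0(I,R-)$ is \cite[4.85]{Kelly}. Hence ordinary universal properties suffice to construct colimits in $\K$, and left adjoints to cotensor-preserving $\V$-functors on $\K$.
\end{enumerate}
It is immediate that a small product of locally $\alpha$-bounded $\V$-categories is locally $\alpha$-bounded for the componentwise factorization system: take the objects that are a generator in one component and initial in the others. In particular, $\V^S$ is locally $\aleph_0$-bounded for every small set $S$. \qed
\end{para}

\section{Sources and parts}\label{sources}

In this section $\B$ is a cocomplete $\V$-factegory. The next definition and lemma are standard \cite[\S15]{AHS}.

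\begin{defn}
A source $(m_i:A\to Y_i)$ is an \textbf{$\M$-source} if, for all $e:P\to Q$ in $\E$, a morphism $g:P\to A$ factors through $e$ whenever every $m_ig$ does. \qed
\end{defn}

\begin{lem}\label{sourcefact}
Every source factors as an $\E$-morphism followed by an $\M$-source. Every $\M$-source $(m_i)$ is jointly monic, and $(m_in)$ is an $\M$-source iff $n\in\M$.
\end{lem}

\begin{proof}
Given $(f_i)$, let $e$ be the cointersection of all $\E$-morphisms through which every $f_i$ factors. Then $e\in\E$, and we can write $f_i=m_ie$. Suppose that every $m_ig$ factors through $e'\in\E$. Then every $m_i$ factors through the pushout $e''$ of $e'$ along $g$. By the choice of $e$, the epimorphism $e''$ is split monic and so invertible, whence $g$ factors through $e'$. If $(m_i)$ is an $\M$-source and $m_iu=m_iv$ for all $i$, then the identity factors through the coequalizer of $u$ and $v$, so $u=v$. The last assertion follows directly from the definition.
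\end{proof}

\begin{para}\label{parts}
A \textbf{part} of a family of objects $(Y_i)$ is an $\M$-source $(m_i:A\to Y_i)$, which we often denote just by $A$. A source $(f_i:Z\to Y_i)$ \textbf{lands in} $A$ if $f_i=m_if$ for some (necessarily unique) $f$. Parts are preordered by writing $A\le A'$ when $A$ lands in $A'$, and we identify isomorphic parts. The factorization of \ref{sourcefact} gives the least part in which a source lands, which we call its \textbf{image}. A small family of parts $A_k$ has a join $A$, namely the image of $(\coprod_kA_k\to Y_i)$, and $(A_k\to A)$ is then an $\E$-tight $\M$-sink. For a family with one member, parts are $\M$-subobjects and joins are unions. \qed
\end{para}

\begin{lem}\label{landing}
Let $A$ be a part of $(Y_i)$, and let $(f_i:Z\to Y_i)$ be a source.
\begin{enumerate}[leftmargin=*]
\item If $(z_k:Z_k\to Z)$ is $\E$-tight, then $(f_i)$ lands in $A$ iff $(f_iz_k)_i$ does so for each $k$.
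\item A right-class right adjoint $R$ between cocomplete $\V$-factegories sends parts to parts, and a source lands in $RA$ iff its transpose lands in $A$. If $R$ is $\alpha$-bounded, then it preserves $\alpha$-filtered joins of parts.
\item If $\B$ is locally bounded with generator $\G$, then $(f_i)$ lands in $A$ iff $(\B(G,f_i))$ lands in $\B(G,A)$ for each $G\in\G$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply the definition of $\M$-source to $\coprod_kZ_k\to Z$. Statement (2) follows by transposition, since the left adjoint preserves $\E$, and from the description of joins in \ref{parts}. For (3), apply (2) to $\B(G,-)$ and (1) to $\varepsilon_Z$.
\end{proof}

We shall also need two kinds of large limit and colimit. The first is a familiar feature of total categories, for which we include a direct proof.

\begin{prop}\label{opposite}
If $\B$ is locally bounded, then it has conical intersections of arbitrary families of monomorphisms. Hence $\B^\op$ is a cocomplete $\V$-factegory whose left class consists of all the epimorphisms of $\B^\op$.
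\end{prop}

\begin{proof}
Let $u_j:A_j\to Y$ be monomorphisms, and let $\G_0$ be a generator of the locally bounded category $\B_0$. Form the coproduct $p:P\to Y$ in $\B_0/Y$ of all morphisms $G\to Y$, with $G\in\G_0$, that factor through every $u_j$. Write $p=u_jp_j$, and let $A$ be the image of the source consisting of $p$ and the $p_j$. This part is a cone over the $u_j$. Any other cone, with vertex $Z$, lands in $A$ after restriction along each $G\to Z$ with $G\in\G_0$. It therefore lands in $A$ by \ref{landing}(1). So $A$ is the intersection, and it is conical because $\B$ is tensored.

Since $\B$ is complete, it follows that (strong epimorphisms, monomorphisms) is a proper factorization system on $\B$. It is enriched because cotensors preserve monomorphisms. Finally, the right adjoint $\B(-,Y):\B^\op\to\V$ preserves strong monomorphisms, and those of $\V$ lie in $\M$.
\end{proof}

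\noindent We always give $\B^\op$ this structure. Every left adjoint from a $\V$-factegory into $\B^\op$ is then left-class.

\begin{cor}\label{inverse}
Let $\B$ be locally bounded, let $(m_i:A\to Z_i)$ be a part, and let $u_i:Y_i\to Z_i$ be monomorphisms. Then there is a part $A'$ of $(Y_i)$ such that a source $(f_i)$ lands in $A'$ iff $(u_if_i)$ lands in $A$.
\end{cor}

\begin{proof}
Let $A'\to A$ be the intersection of the pullbacks of the $u_i$ along the $m_i$. A source $(f_i)$ factors through $(A'\to Y_i)$ iff $(u_if_i)$ lands in $A$. It follows from this and \ref{landing}(1) that $(A'\to Y_i)$ is an $\M$-source.
\end{proof}

\noindent The second kind is provided by an argument like that of Day's criterion for totality \cite{Day}.

\begin{lem}\label{large}
Let $T:\A\to\B$ be a $\V$-functor on a possibly large $\V$-category. Suppose that $\G$ is a small set of objects of $\A$ such that $\coprod_{G\in\G}\A(G,A)\otimes TG\to TA$ lies in $\E$ for every $A$. Then $W\ast T$ exists for every $\V$-functor $W:\A^\op\to\V$, and $\coprod_{G\in\G}WG\otimes TG\to W\ast T$ lies in $\E$.
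\end{lem}

\begin{proof}
Put $P=\coprod_GWG\otimes TG$ and $T'A=\coprod_G\A(G,A)\otimes TG$. The actions of $T$ and of $W$ give morphisms
\[ e_A:WA\otimes T'A\to WA\otimes TA,\qquad a_A:WA\otimes T'A\to P, \]
with $e_A\in\E$. A $\V$-natural family $\lambda_A:WA\otimes TA\to Z$ restricts to a morphism $p:P\to Z$ with $\lambda_Ae_A=pa_A$, so $p$ determines $\lambda$. Conversely, suppose that $p$ is given and that each $pa_A$ factors as $\lambda_Ae_A$. Naturality of $\lambda$ is the equality of two morphisms $WA'\otimes\A(A,A')\otimes TA\to Z$. After composition with the epimorphism induced by $T'A\to TA$, both become the action of $W$ followed by $p$. So $\lambda$ is $\V$-natural, and evaluation at identities shows that it restricts to $p$.

Thus the $\V$-natural families are represented by the cointersection $P\to Q$ of the pushouts of the $e_A$ along the $a_A$. Each $V\otimes-$ preserves pushouts and cointersections, so $V\otimes Q$ likewise represents the $\V$-natural families for $V\otimes W$. This says that $Q=W\ast T$.
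\end{proof}

\section{A recognition theorem}\label{recognition}

To apply \ref{facts}(2), one must already have the colimits, the factorization system and the left adjoint. We now show how all three can be obtained from limits and parts. In this section $\B$ is locally $\alpha$-bounded, $\K$ is a complete $\V$-category, and $U:\K\to\B$ is continuous and \emph{faithful}, meaning that each $\K(Z,A)\to\B(UZ,UA)$ is monic. We say that $g:V\to\B(UZ,UA)$ \emph{lifts} if it factors through this monomorphism.

\begin{defn}
A source $(m_i:A\to Y_i)$ in $\K$ is \textbf{initial} if any $g:V\to\B(UZ,UA)$ lifts whenever all of its composites with the $Um_i$ lift. It is an \textbf{embedding source} if, in addition, $(Um_i)$ is an $\M$-source. An \textbf{embedding} is an embedding source with one member. A part of $(UY_i)$ is \textbf{closed} if it is obtained by applying $U$ to an embedding source. \qed
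\end{defn}

\begin{lem}\label{embeddings}
Let $(m_i:A\to Y_i)$ be an embedding source, and let $(f_i:X\to Y_i)$ be any source in $\K$.
\begin{enumerate}[leftmargin=*]
\item $(f_i)$ factors through $(m_i)$ iff $(Uf_i)$ lands in $UA$. Hence an embedding $n$ is invertible if $Un$ is, and the embeddings into a given object form an essentially small family.
\item Equalizers are embeddings. Embeddings are stable under intersections and cotensors. If $n$ is an embedding into $A$, then $(m_in)$ is an embedding source.
\item There is an embedding $n:X'\to X$ such that $h:Z\to X$ factors through $n$ iff $(f_ih)$ factors through $(m_i)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from initiality and faithfulness, together with the $\M$-wellpoweredness of $\B$.

(2) The corresponding statements hold for $\M$ in $\B$, and $U$ is continuous, so only initiality is at issue. The claim about composites is immediate. A morphism $n:A'\to A$ with $Un$ monic is initial iff, for every $Z$, the subobject $\K(Z,A')$ of $\K(Z,A)$ is the pullback of the subobject $\B(UZ,UA')$ of $\B(UZ,UA)$. This holds for equalizers by faithfulness, and it is stable under intersections and cotensors by continuity. Note that, by (1), all intersections of embeddings reduce to small ones.

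(3) Let $(n,k):X'\to X\times A$ be the intersection of the equalizers of the pairs $f_i\pi_1,m_i\pi_2$. By (2) it exists, is preserved by $U$, and is an embedding. Clearly $n$ has the stated factorization property. If the composite of $g:V\to\B(UZ,UX')$ with $Un$ lifts, then so does its composite with each $U(m_ik)=U(f_in)$, and hence so does its composite with $Uk$. Since $(n,k)$ is initial, $g$ lifts. Thus $n$ is initial. In the same way, if $g:P\to UX'$ is such that $Un\cdot g$ factors through $e\in\E$, then so does $Uk\cdot g$, and hence so does $g$. Thus $Un\in\M$.
\end{proof}

\begin{theo}\label{recog}
Suppose that, for every family $(Y_i)$ of objects of $\K$,
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item every part of $(UY_i)$ is contained in a closed part, and
\item every $\alpha$-filtered join of closed parts of $(UY_i)$ is closed.
\end{enumerate}
Then $\K$ is a locally $\alpha$-bounded $\V$-category whose $\M$-sources are the embedding sources, and $U$ is an $\alpha$-bounding right adjoint.
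\end{theo}

\begin{proof}
Call $p:P\to UA$ \emph{dense} if every embedding $n$ such that $p$ factors through $Un$ is invertible. Since equalizers are embeddings, $Uu\cdot p=Uv\cdot p$ implies $u=v$ when $p$ is dense. We first show:
\begin{equation}\label{dense}
\text{every source }(p_i:P\to UY_i)\text{ factors as }p_i=Um_i\cdot p,
\end{equation}
with $p$ dense and $(m_i)$ an embedding source. By (a), applied to the image of $(p_i)$, we can write $p_i=Um'_i\cdot p'$ with $(m_i')$ an embedding source. Let $n$ be the intersection of the embeddings $n'$ such that $p'$ factors through $Un'$. Then $p'=Un\cdot p$, where $p$ is dense because embeddings compose, and we take $m_i=m_i'n$.

\emph{Colimits and the left adjoint.} Let $W$ be a small weight and $D$ a diagram in $\K$. The family of all cylinders $\lambda_i:W\to\K(D-,Y_i)$ gives a source $(W\ast UD\to UY_i)$. Factor it as in \eqref{dense}, with $p:W\ast UD\to UA$. By initiality, the components of the corresponding cylinder $W\to\B(UD-,UA)$ lift, and by faithfulness the lifts form a cylinder $\lambda:W\to\K(D-,A)$. Each $\lambda_i$ is obtained from $\lambda$ by composing with $m_i$, and with no other morphism, since $p$ is dense. So $A=W\ast D$ by \ref{facts}(4). Similarly, applying \eqref{dense} to the family of all morphisms $P\to UY$ yields a left adjoint to $U$.

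\emph{The factorization system.} Let $\M_\K$ consist of the embeddings, and let $\E_\K$ consist of the morphisms $e$ with $Ue$ dense. These are monomorphisms and epimorphisms respectively. By \eqref{dense} and \ref{embeddings}(1), every source in $\K$ factors as an $\E_\K$-morphism followed by an embedding source. Suppose that $m_ig=f_ie$ with $e\in\E_\K$ and $(m_i)$ an embedding source. Then $e$ factors through the embedding $n$ of \ref{embeddings}(3), so $n$ is invertible. Hence $f_i=m_id$ for some $d$, and then $de=g$. So $(\E_\K,\M_\K)$ is a factorization system whose $\M$-sources are the embedding sources. It is enriched because $\M_\K$ is stable under cotensors, and it is proper in the enriched sense because $\K$ is tensored and cotensored. For an embedding $n$, the morphism $\K(Z,n)$ is a pullback of $\B(UZ,Un)$ and so lies in $\M$. Thus $\K$ is a $\V$-factegory.

\emph{Cointersections.} Given $\E_\K$-morphisms $e_j$ with domain $X$, let $(f_i)$ consist of all the morphisms out of $X$ that factor through every $e_j$. Write $f_i=m_ie$ with $e\in\E_\K$ and $(m_i)$ an $\M$-source. Then $e$ also factors through every $e_j$, so it is their cointersection. It is conical since $\K$ is cotensored.

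Finally, the union of a family of embeddings is the least embedding containing them. So $U$ preserves $\alpha$-filtered unions by (b) and \ref{embeddings}(1). It is therefore an $\alpha$-bounding right adjoint, and \ref{facts}(2) applies.
\end{proof}

\section{Local boundedness of algebras and bilimits}\label{limits}

For a $\V$-functor $T:\B\to\B$, let $T\Alg$ be the $\V$-category of objects $Y$ equipped with a morphism $\xi:TY\to Y$. Its hom-objects are the equalizers of the two evident morphisms $\B(X,Y)\rightrightarrows\B(TX,Y)$. In the following theorem $T$ need not preserve either $\E$ or $\M$.

\begin{theo}\label{algebras}
Let $T$ be an $\alpha$-bounded $\V$-endofunctor of a locally $\alpha$-bounded $\V$-category $\B$. Let $\K$ be a full sub-$\V$-category of $T\Alg$ that is closed under limits, and that contains the domain of every source of algebras whose codomains are in $\K$ and whose underlying source is an $\M$-source. Write $U:\K\to\B$ for the forgetful $\V$-functor.
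\begin{enumerate}[leftmargin=*]
\item $\K$ is locally $\alpha$-bounded with right class $U^{-1}\M$, and $U$ is an $\alpha$-bounding right adjoint.
\item If $\B$ is $\E$-cowellpowered, then so is $\K$.
\item If $\X$ is locally bounded, then a $\V$-functor $R:\X\to\K$ is an $\alpha$-bounded right-class right adjoint iff $UR$ is one.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Clearly $\K$ is complete and $U$ is continuous and faithful. By the description of the hom-objects, a source of algebras is initial if its underlying source is jointly monic. So, given algebras $(Y_i,\xi_i)$ in $\K$, a part $(m_i:A\to Y_i)$ is closed iff $(\xi_i\cdot Tm_i)$ lands in $A$. Let $cA$ be the join of $A$ and the image of $(\xi_i\cdot Tm_i)$.

Suppose that $A$ is an $\alpha$-filtered join of parts $A_k$ such that $cA_k\le A$ for all $k$. The sink $(TA_k\to TA)$ is $\E$-tight, so $A$ is closed by \ref{landing}(1). This gives \ref{recog}(b). It also gives \ref{recog}(a): starting from any part $A_0$, put $A_{\beta+1}=cA_\beta$ and take joins at limit ordinals; then $A_\alpha$ is closed.

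(2) Let $e:X\to Y$ lie in the left class of $\K$, and form the chain $(A_\beta)$ starting from the image of $Ue$. Then $A_\alpha=UY$. Now $A_0$ is an $\E$-quotient of $UX$, and $A_{\beta+1}$ is an $\E$-quotient of $A_\beta+TA_\beta$. At a limit ordinal, $A_\beta$ is an $\E$-quotient of $\coprod_{\gamma<\beta}A_\gamma$. By induction, for fixed $X$ there is only a small set of possibilities for each $A_\beta$ up to isomorphism. The same therefore holds for $Y$ and $e$.

(3) Suppose that $UR$ is an $\alpha$-bounded right-class $\V$-functor with left adjoint $L$; the converse is clear. Then $R$ is right-class by (1), and it is $\alpha$-bounded since $U$ reflects unions. It preserves cotensors since $U$ is continuous and conservative. Given $K\in\K$, take all morphisms $f_i:K\to RX_i$, and factor the transposes of the $Uf_i$ as an $\E$-morphism $e:LUK\to X$ followed by an $\M$-source $(m_i)$. The source $(Rm_i)$ is initial, since $(URm_i)$ is jointly monic. So the transpose of $e$ lifts to a morphism $K\to RX$ through which every $f_i$ factors. The factorization is unique because $e$ is epic, and \ref{facts}(4) gives a left adjoint to $R$.
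\end{proof}

\begin{cor}\label{monads}
The Eilenberg--Moore $\V$-category of an $\alpha$-bounded $\V$-monad on a locally $\alpha$-bounded $\V$-category is locally $\alpha$-bounded.
\end{cor}

\begin{proof}
The unit and associativity laws pass to limits and to domains of jointly monic sources.
\end{proof}

\begin{cor}\label{bilimits}
The $2$-category of locally $\alpha$-bounded $\V$-categories, $\alpha$-bounded right-class right adjoints and $\V$-natural transformations has all small weighted pseudolimits, formed as for arbitrary $\V$-categories. The same is true of the $2$-category of all locally bounded $\V$-categories and right-class right adjoints.
\end{cor}

\begin{proof}
It is enough to construct products, inserters and equifiers \cite{Kelly2}. Products are given by \ref{facts}; a $\V$-functor into a product whose components have left adjoints has the coproduct of these as its left adjoint. Let $P,Q:\B\to\D$ be $1$-cells, and let $L\dashv Q$. The inserter of $P$ and $Q$ is $LP\Alg$, and $LP$ is $\alpha$-bounded because $L$ preserves $\E$-tight sinks. The equifier of $\varphi,\psi:P\Rightarrow Q$ consists of the objects $X$ with $\varphi_X=\psi_X$. As $Q$ is a right adjoint, these are closed under limits and under domains of jointly monic sources, so \ref{algebras} applies with $T$ constant at the initial object. In both cases \ref{algebras}(3) gives the universal property. The last assertion follows by \ref{facts}(3).
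\end{proof}

\section{The structure of locally bounded \texorpdfstring{$\V$}{V}-categories}\label{structuresection}

We now show that every locally bounded $\V$-category arises from a topological one by a very special case of \ref{monads}.

\begin{defn}
A $\V$-category $\T$ is \textbf{topological} over $\V^S$ if it is complete and is equipped with a faithful continuous $\V$-functor $U:\T\to\V^S$ such that every source $(P\to UY_i)$ is obtained by applying $U$ to an initial source. \qed
\end{defn}

\noindent For $\V=\Set$ this is, up to equivalence, the usual notion \cite[\S21]{AHS}. We then call $\T$ \textbf{fibre-small} if the fibres of $U$ are essentially small.

\begin{para}\label{topological}
If $\T$ is topological over $\V^S$, then every part is closed. So $\T$ is locally $\aleph_0$-bounded by \ref{recog}, with the embeddings as its right class. A sink is $\E$-tight iff it factors through no proper $\M$-subobject, so a sink in $\T$ is $\E$-tight iff its underlying sink is. \qed
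\end{para}

\begin{theo}\label{structure}
A $\V$-category $\C$ admits a locally $\alpha$-bounded structure iff it is equivalent to a reflective sub-$\V$-category of a $\V$-category $\T$ such that $\T$ is topological over $\V^S$ for a small set $S$ and the reflection $\T\to\T$ is $\alpha$-bounded. For a given structure on $\C$, one can arrange that the reflection preserves embeddings and that the right class of $\C$ consists of the embeddings in $\T$ between objects of $\C$.
\end{theo}

\begin{proof}
The condition is sufficient by \ref{topological} and \ref{monads}. Conversely, let $\C$ be locally $\alpha$-bounded with generator $\G$. Then $N=(\C(G,-))_G:\C\to\V^\G$ is an $\alpha$-bounded right-class $\V$-functor. It has a left adjoint $LP=\coprod_GP_G\otimes G$ with counit $\varepsilon$. Consider the comma $\V$-category of triples $(P,X,q:LP\to X)$, whose hom-objects are the pullbacks
\[ \V^\G(P',P)\times_{\C(LP',X)}\C(X',X). \]
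Let $\T$ be its full sub-$\V$-category on the triples with $q\in\E$, and put $U(P,X,q)=P$.

The $\V$-functor $U$ is faithful because $\E$ consists of $\V$-epimorphisms. The comma $\V$-category has componentwise limits, since $N$ is continuous. By enriched orthogonality, $\T$ is coreflective in it, and the coreflection replaces $X$ by the image of $q$ without changing $P$. Hence $\T$ is complete and $U$ is continuous.

Given objects $(P_i,X_i,q_i)$ of $\T$ and a source $(u_i:P\to P_i)$, factor $(q_i\cdot Lu_i)$ as an $\E$-morphism $q:LP\to X$ followed by an $\M$-source $(x_i)$. For an object $(P',X',q')$ of $\T$, a morphism $V\to\V^\G(P',P)$ lifts iff the induced morphism $V\otimes LP'\to X$ factors through the $\E$-morphism $V\otimes q'$. This can be tested after composing with the $x_i$, so the source $(u_i,x_i)$ is initial. Thus $\T$ is topological over $\V^\G$. By uniqueness of initial lifts, $(u,x)$ is an embedding iff both $u$ and $x$ lie in $\M$.

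The $\V$-functor $J:\C\to\T$ given by $JX=(NX,X,\varepsilon_X)$ is fully faithful, with left adjoint $(P,X,q)\mapsto X$. The description of the embeddings gives the last assertion of the theorem. Finally, let $(u_k,x_k):(P_k,X_k,q_k)\to(P,X,q)$ be an $\E$-tight $\alpha$-filtered sink of embeddings. Then $(u_k)$ is $\E$-tight, hence so is $(q\cdot Lu_k)=(x_kq_k)$, and hence so is $(x_k)$. As $(x_k)$ is an $\alpha$-filtered $\M$-sink, $(Nx_k)$ is $\E$-tight. By \ref{topological} so is $(Jx_k)$, and the reflection is $\alpha$-bounded.
\end{proof}

Recall that a \emph{small-orthogonality class} is the full subcategory $\Theta^\perp$ of objects orthogonal to a small set of morphisms $\Theta$. Freyd and Kelly proved that such a subcategory of an $\E$-cowellpowered locally bounded category is again locally bounded and $\E$-cowellpowered \cite[4.1.3, 4.2.2]{FreydKelly}. Their theorem has the following converse.

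\begin{theo}\label{converse}
For an ordinary category $\C$ the following are equivalent:
\begin{enumerate}[leftmargin=*]
\item $\C$ is locally bounded and $\E$-cowellpowered, for some proper factorization system.
\item $\C$ is equivalent to a small-orthogonality class in a fibre-small topological category over $\Set^S$, for some small set $S$.
\end{enumerate}
\end{theo}

\begin{proof}
By \ref{topological}, a fibre-small topological category over $\Set^S$ is locally bounded and $\E$-cowellpowered. So (2) implies (1) by the theorem just quoted.

Suppose that $\C$ is locally $\alpha$-bounded and $\E$-cowellpowered, and form $\T$ as in the proof of \ref{structure}. The fibre over $P$ consists of the $\E$-quotients of $LP$, so $\T$ is fibre-small. For an object $(P,X,q)$, write $p:P\to NX$ for the transpose of $q$. The unit of the reflection is $(p,1_X):(P,X,q)\to JX$. Let $\Theta$ consist of the units at those objects for which $P$ has fewer than $\alpha$ elements in all. Then $\Theta$ is essentially small, and every $JX$ lies in $\Theta^\perp$. It remains to show that $p$ is bijective whenever $(P,X,q)\in\Theta^\perp$.

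For each subfamily $P_0\subseteq P$ with fewer than $\alpha$ elements, factor $LP_0\to LP\to X$ as $q_0:LP_0\to X_0$ in $\E$ followed by $m_0\in\M$. The resulting morphism $(P_0,X_0,q_0)\to(P,X,q)$ extends along the unit $(p_0,1)\in\Theta$. So there is a map $s:NX_0\to P$ such that $ps=Nm_0$ and $sp_0$ is the inclusion of $P_0$. The $m_0$ form an $\E$-tight $\alpha$-filtered $\M$-sink, so the $Nm_0$ are jointly surjective. Hence $p$ is surjective. If $pa=pb$, take $P_0=\{a,b\}$. Since $Nm_0$ is injective we have $p_0a=p_0b$, and so $a=sp_0a=sp_0b=b$.
\end{proof}

\begin{rmk}
Theorem \ref{converse} can be read syntactically. Fibre-small topological categories are described by classes of infinitary relation symbols subject to Horn axioms without equality (cf.\ \cite{Rosicky}). Orthogonality to one morphism is an axiom of the form $\forall x\,(\varphi(x)\Rightarrow\exists!y\,\psi(x,y))$. So the categories of Freyd and Kelly may need a proper class of relations, but all of their operations and equations can be expressed by a small set of axioms. \qed
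\end{rmk}

\section{Reflectivity and local boundedness of continuous functors on large domains}\label{continuous}

In this section and the next, $\C$ and $\D$ are locally $\alpha$-bounded $\V$-categories with generators $\G$ and $\h$. The letters $G$ and $H$ range over $\G$ and $\h$, while $X$ and $Y$ range over all objects of $\C$ and $\D$.

\begin{defn}
A \textbf{pairing} is a $\V$-functor $F:\C^\op\otimes\D^\op\to\V$ that is representable in each variable. We write
\[ F(X,Y)\;\cong\;\C(X,F_Y)\;\cong\;\D(Y,F^X), \]
and we denote by $\C\boxtimes\D$ the $\V$-category of pairings, whose hom-objects exist by \ref{homs} below. A \textbf{multimorphism} is a $\V$-functor $\C_1\otimes\dots\otimes\C_n\to\X$, where the $\C_j$ and $\X$ are cocomplete $\V$-factegories, that is a left-class left adjoint in each variable. \qed
\end{defn}

\noindent A pairing $F$ amounts to a right adjoint $\C^\op\to\D$, namely $X\mapsto F^X$. Equally, it amounts to the right adjoint $\D^\op\to\C$ given by $Y\mapsto F_Y$. The link with continuous functors is the following form of the special adjoint functor theorem.

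\begin{prop}\label{saft}
If $\C$ is $\E$-cowellpowered, then every continuous $\V$-functor $\C^\op\to\D$ is a right adjoint.
\end{prop}

\begin{proof}
By \ref{facts}(4) it suffices to find a solution set for each continuous functor $R:\C_0^\op\to\Set$. Given $x\in RX$, let $X\to Q$ be the cointersection of the $\E$-quotients from which $x$ comes. This colimit is essentially small, so $x$ comes from some $y\in RQ$. If $u,v:Z\to Q$ satisfy $(Ru)y=(Rv)y$, then $y$ comes from their coequalizer, and so $u=v$. Hence $|\C_0(Z,Q)|\le|RZ|$ for all $Z$. Letting $Z$ range over a generator of $\C_0$, we see that $Q$ is an $\E$-quotient of one of a fixed small set of coproducts.
\end{proof}

\begin{rmk}
Cowellpoweredness is needed in \ref{saft}. The ordered set of small ordinals with a top element adjoined is locally $\aleph_0$-bounded, with every morphism in $\E$. The presheaf that is a singleton at each ordinal and empty at the top is continuous but not representable. (The same example shows that \cite[8.6]{LP} needs an additional hypothesis, such as preservation of cointersections; we do not use that result.) \qed
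\end{rmk}

\begin{para}\label{homs}
Let $T:\C\otimes\D\to\X$ be a multimorphism. The canonical morphism
\[ \textstyle\coprod_{G,H}\bigl(\C(G,X)\otimes\D(H,Y)\bigr)\otimes T(G,H)\longrightarrow T(X,Y) \]
is isomorphic to $T(\varepsilon_X,\varepsilon_Y)$, and so lies in $\E$. By \ref{large}, the colimit $W\ast T$ therefore exists for every $\V$-functor $W:\C^\op\otimes\D^\op\to\V$.

By \ref{opposite}, a pairing $F$ is a multimorphism $\C\otimes\D\to\V^\op$. Hence the object $\{W,F\}$ of $\V$-natural transformations from $W$ to $F$ exists in $\V$, and its projection to $\prod_{G,H}[W(G,H),F(G,H)]$ is monic. In particular, $\C\boxtimes\D$ is a $\V$-category, and the $\V$-functor
\[ U:\C\boxtimes\D\longrightarrow\B:=\C^{\h}\times\D^{\G},\qquad UF=\bigl((F_H)_H,(F^G)_G\bigr) \]
is faithful. Since $\C$ and $\D$ are complete, pointwise limits of pairings are pairings. So $\C\boxtimes\D$ is complete and $U$ is continuous. \qed
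\end{para}

We are now in the situation of Section \ref{recognition}, and must identify the closed parts. Call a source of pairings $(\varphi_i:F\to F_i)$ a \textbf{pointwise $\M$-source} if $((\varphi_i)_Y)_i$ and $(\varphi_i^X)_i$ are $\M$-sources for all $Y$ and $X$.

\begin{lem}\label{pointwise}
Every pointwise $\M$-source is an embedding source.
\end{lem}

\begin{proof}
Clearly $(U\varphi_i)$ is an $\M$-source. Pointwise $\M$-sources are stable under cotensors by \ref{landing}(2), so it suffices to check initiality when $V$ is the unit object. Let $g:UK\to UF$ and $\psi_i:K\to F_i$ satisfy $U\varphi_i\cdot g=U\psi_i$. The source $(\D(H,\psi_i^X))_i$ consists of the components $K(X,H)\to F_i(X,H)$. It lands in $F(X,H)\cong\D(H,F^X)$ by way of $\C(X,g_H)$. By \ref{landing}(3), there is therefore a morphism $\psi^X:K^X\to F^X$ with $\varphi_i^X\psi^X=\psi_i^X$ for all $i$. Joint monicity shows that $\psi^X$ is $\V$-natural in $X$ and that $U\psi=g$.
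\end{proof}

Let $(F_i)$ be any family of pairings. A part $A$ of $(UF_i)$ consists of parts $A_H$ of $((F_i)_H)_i$ and parts $A^G$ of $(F_i^G)_i$. By \ref{landing}(2), both $\C(G,A_H)$ and $\D(H,A^G)$ are then parts of the family $(F_i(G,H))_i$ in $\V$. We call $A$ \textbf{balanced} if these two parts agree for all $G$ and $H$, and we then denote them by $A(G,H)$.

\begin{lem}\label{balanced}
A part $A$ of $(UF_i)$ is closed iff it is balanced. In that case $A=UF$ for a pointwise $\M$-source $(\varphi_i:F\to F_i)$, and a source $(x_i:V\to F_i(X,Y))$ lands in $F(X,Y)$ iff
\begin{equation}\label{test}
\text{for all }G,H,\text{ the source }\ \C(G,X)\otimes\D(H,Y)\otimes V\to F_i(G,H)\ \text{ lands in }A(G,H).
\end{equation}
Here the displayed source is obtained from $(x_i)$ by the actions of the $F_i$.
\end{lem}

\begin{proof}
A closed part $UF$ is balanced, since both of the parts in question are $F(G,H)$. Conversely, let $A$ be balanced. The right adjoint $(F_i)_{(-)}:\D^\op\to\C$ sends $\varepsilon_Y$ to a monomorphism
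\[ (F_i)_Y\longrightarrow\textstyle\prod_H\bigl[\D(H,Y),(F_i)_H\bigr]. \]
By \ref{landing}(2), $\prod_H[\D(H,Y),A_H]$ is a part of the family of codomains. Let $F_Y$ be the part of $((F_i)_Y)_i$ obtained from it by \ref{inverse}. Define parts $F^X$ of $(F_i^X)_i$ symmetrically, using the $A^G$.

By transposition, a source $(x_i:V\to F_i(X,Y))$ lands in the part $\C(X,F_Y)$ iff, for each $H$, the induced source $\D(H,Y)\otimes V\otimes X\to(F_i)_H$ lands in $A_H$. By \ref{landing}(1), we may test this after composing with the $\E$-morphism $\D(H,Y)\otimes V\otimes\varepsilon_X$. A further transposition turns the condition into \eqref{test}. Since $A$ is balanced, the symmetric argument shows that \eqref{test} is also the condition for $(x_i)$ to land in $\D(Y,F^X)$. So $\C(X,F_Y)$ and $\D(Y,F^X)$ are the same part of $(F_i(X,Y))_i$. We call it $F(X,Y)$, and write $\varphi_i$ for its legs.

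By associativity of the actions, the source $\C(X',X)\otimes\D(Y',Y)\otimes F(X,Y)\to F_i(X',Y')$ satisfies \eqref{test}, and so lands in $F(X',Y')$. As the $\varphi_i$ are jointly monic, this makes $F$ a $\V$-functor and the $\varphi_i$ $\V$-natural. For the same reason, the isomorphisms $F(X,Y)\cong\C(X,F_Y)$ and $F(X,Y)\cong\D(Y,F^X)$ are $\V$-natural in $X$ and in $Y$ respectively. So $F$ is a pairing, and $(\varphi_i)$ is a pointwise $\M$-source.

It remains to see that $UF=A$. Evaluating \eqref{test} at identities gives $F(G,H)\le A(G,H)$. In the other direction, the action of $\C(G',G)$ carries $A(G,H)=\C(G,A_H)$ into $\C(G',A_H)=\D(H,A^{G'})$. The action of $\D(H',H)$ carries the latter into $\D(H',A^{G'})=A(G',H')$. So the source $A(G,H)$ satisfies \eqref{test}, and $F(G,H)=A(G,H)$. By \ref{landing}(3), we have $F_H=A_H$ and $F^G=A^G$. Hence $A$ is closed by \ref{pointwise}.
\end{proof}

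\noindent An embedding source is determined up to isomorphism by its underlying part. So the two lemmas show that the embedding sources are exactly the pointwise $\M$-sources, and that \eqref{test} applies to each of them. We come now to the main theorem.

\begin{theo}\label{main}
Let $\C$ and $\D$ be locally $\alpha$-bounded $\V$-categories with generators $\G$ and $\h$.
\begin{enumerate}[leftmargin=*]
\item The $\V$-category $\C\boxtimes\D$ of right adjoints $\C^\op\to\D$ is locally $\alpha$-bounded. A morphism $\varphi$ lies in its right class iff all $\varphi_Y$ and all $\varphi^X$ lie in $\M$.
\item There is a multimorphism $\boxtimes:\C\otimes\D\to\C\boxtimes\D$ with $\V$-natural isomorphisms
\[ (\C\boxtimes\D)(X\boxtimes Y,F)\cong F(X,Y), \]
and the objects $G\boxtimes H$ form a generator for the structure in \textnormal{(1)}.
\item Every $\V$-functor $\C^\op\otimes\D^\op\to\V$ has a $\V$-enriched reflection into $\C\boxtimes\D$. In particular, every $\V$-functor $\C^\op\to\D$ has a reflection into the right adjoints.
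\end{enumerate}
\end{theo}

\begin{proof}
(1) We verify the hypotheses of \ref{recog}. Each $\C(G,-)$ and each $\D(H,-)$ preserves $\alpha$-filtered joins of parts, by \ref{landing}(2). So $\alpha$-filtered joins of balanced parts are balanced, which is (b).

For (a), let $A$ be a part of $(UF_i)$. Transposing the part $\D(H,A^G)$ gives a source $\D(H,A^G)\otimes G\to(F_i)_H$. Let $(cA)_H$ be the join of $A_H$ and the images of these sources, for $G\in\G$. Define $(cA)^G$ symmetrically. Then $A\le cA$, and
\[ \D(H,A^G)\le\C\bigl(G,(cA)_H\bigr),\qquad\C(G,A_H)\le\D\bigl(H,(cA)^G\bigr). \]
Iterate $c$, taking joins at limit ordinals, and let $A'$ be the part reached at stage $\alpha$. It is the $\alpha$-filtered join of the earlier stages, and this join is preserved by $\C(G,-)$ and $\D(H,-)$. The two inequalities therefore give $\C(G,A'_H)=\D(H,A'^G)$. So $A'$ is a balanced part containing $A$.

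(2) Since $U$ has a left adjoint, $F\mapsto F(G,H)\cong\C(G,F_H)\cong\D(H,F^G)$ is represented by an object $G\boxtimes H$. These objects form a generator by \ref{facts}(2). For general $X$ and $Y$, put
\[ P=\textstyle\coprod_{G,H}\bigl(\C(G,X)\otimes\D(H,Y)\bigr)\otimes(G\boxtimes H). \]
By the action of $F$, each $x:I\to F(X,Y)$ determines a morphism $\hat x:P\to F$, naturally in $F$. Let $(F_i,x_i)$ range over all such pairs. Write $\hat x_i=\varphi_ie$, with $e:P\to F$ in $\E$ and $(\varphi_i)$ an embedding source. Then $(x_i)$ satisfies \eqref{test} for the part $UF$, so $x_i=\varphi_ix$ for some $x:I\to F(X,Y)$. Joint monicity gives $\hat x=e$. As $e$ is epic, a morphism out of $F$ is determined by its effect on $x$. So $(F,x)$ is a universal element, and by \ref{facts}(4) it represents evaluation at $(X,Y)$.

This defines the $\V$-functor $\boxtimes$. The $\V$-functors $-\boxtimes Y$ and $X\boxtimes-$ have right adjoints $F\mapsto F_Y$ and $F\mapsto F^X$, which are right-class by (1). So $\boxtimes$ is a multimorphism.

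(3) For any $W$, the colimit $W\ast\boxtimes$ exists by (2) and \ref{homs}, and
\[ (\C\boxtimes\D)(W\ast\boxtimes,F)\;\cong\;\bigl\{W,(\C\boxtimes\D)(-\boxtimes-,F)\bigr\}\;\cong\;\{W,F\}. \]
For a $\V$-functor $R:\C^\op\to\D$, take $W(X,Y)=\D(Y,RX)$ and use the Yoneda lemma.
\end{proof}

\begin{egg}
By \ref{saft}, $\Top\boxtimes\D$ is the category of continuous functors $\Top^\op\to\D$. This is equivalent to Brandenburg's category of topological space objects in $\D$ \cite{Brandenburg}. It is locally $\alpha$-bounded whenever $\D$ is, and every functor $\Top^\op\to\D$ has a reflection into it.

Small domains fit in as follows. Suppose that $\V$ is $\E$-cowellpowered, and let $\C\subseteq[\A,\V]$ be the $\V$-category of models of a limit sketch on a small $\V$-category $\A$. Then $\C$ is reflective and locally bounded \cite[11.5]{LP}. The right adjoints $\D^\op\to[\A,\V]$ are the $\V$-functors $Y\mapsto\D(Y,M-)$ with $M:\A\to\D$, and such a $\V$-functor takes values in $\C$ iff $M$ is a model. So $\C\boxtimes\D$ is the $\V$-category of models of the sketch in $\D$, as studied in \cite{FreydKelly,LP}. \qed
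\end{egg}

\section{The tensor product of locally bounded \texorpdfstring{$\V$}{V}-categories}\label{tensor}

Write $\Mul(\C_1,\dots,\C_n;\X)$ for the category of multimorphisms and $\V$-natural transformations.

\begin{theo}\label{universal}
Let $\Z_1,\dots,\Z_n$, with $n\ge0$, be locally bounded $\V$-categories, and let $\X$ be any cocomplete $\V$-factegory. Then restriction along $\boxtimes$ is an equivalence
\[ \Mul(\C\boxtimes\D,\Z_1,\dots,\Z_n;\X)\;\simeq\;\Mul(\C,\D,\Z_1,\dots,\Z_n;\X). \]
\end{theo}

\begin{proof}
Let $T$ belong to the right-hand side. By \ref{homs} we can define a $\V$-functor $\bar T(F,Z)=F\ast T(-,-,Z)$, where $Z$ stands for the remaining variables. We show that $\bar T$ is a multimorphism.

Fix $Z$. For $Q\in\X$, the $\V$-functor $NQ=\X(T(-,-,Z),Q)$ is a pairing, and $\X(\bar T(F,Z),Q)\cong(\C\boxtimes\D)(F,NQ)$. So $\bar T(-,Z)\dashv N$. The $\V$-functors $Q\mapsto(NQ)_Y$ and $Q\mapsto(NQ)^X$ are the right adjoints of $T(-,Y,Z)$ and $T(X,-,Z)$, and so are right-class. By \ref{main}(1), $N$ is right-class, and hence $\bar T(-,Z)$ is left-class.

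Now fix $F$ and all but one of the remaining variables, and let $Z$ denote the free variable, in $\Z_j$. By \ref{large}, $\bar T(F,Z)$ is an $\E$-quotient of $\coprod_{G,H}F(G,H)\otimes T(G,H,Z)$, naturally in $Z$. The latter preserves $\E$ as a functor of $Z$, so $\bar T(F,-)$ does too, by cancellation. For $Q\in\X$, define $R(X,Y)\in\Z_j$ by
\[ \Z_j(Z,R(X,Y))\cong\X(T(X,Y,Z),Q). \]
The right-hand side is also representable in $X$ and in $Y$. So $R:\C\otimes\D\to\Z_j^\op$ is a left adjoint in each variable, and is a multimorphism by \ref{opposite}. By \ref{homs}, the limit $\{F,R\}$ exists in $\Z_j$, and
\[ \Z_j(Z,\{F,R\})\;\cong\;\{F,\X(T(-,-,Z),Q)\}\;\cong\;\X(\bar T(F,Z),Q). \]
So $\bar T(F,-)$ has a right adjoint.

Finally, $T\mapsto\bar T$ is pseudo-inverse to restriction. On the one hand, $\bar T(X\boxtimes Y,Z)$ and $T(X,Y,Z)$ both represent $Q\mapsto(NQ)(X,Y)$. On the other hand, $F\cong F\ast\boxtimes$ by \ref{main}(3), and left adjoints preserve all colimits. So any $S$ in the left-hand side satisfies $S(F,Z)\cong F\ast S(-\boxtimes-,Z)$. These isomorphisms are $\V$-natural in all variables, and natural in $T$ and $S$.
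\end{proof}

\begin{para}
Evaluation at the unit object gives an equivalence $\Mul(\V,\Z_1,\dots,\Z_n;\X)\simeq\Mul(\Z_1,\dots,\Z_n;\X)$, whose inverse sends $T$ to $(V,Z)\mapsto V\otimes TZ$. Together with \ref{main} and \ref{universal}, this says that the symmetric $2$-multicategory of locally $\alpha$-bounded $\V$-categories and multimorphisms is representable up to equivalence. In this standard sense, $\boxtimes$ is a symmetric monoidal product with unit $\V$. In particular, there are canonical equivalences
\[ (\C\boxtimes\D)\boxtimes\Z\simeq\C\boxtimes(\D\boxtimes\Z),\qquad\C\boxtimes\D\simeq\D\boxtimes\C,\qquad\V\boxtimes\C\simeq\C. \]
If ordinary locally presentable categories are given the right class of all monomorphisms, then every left adjoint between them is left-class, and $\boxtimes$ is their usual tensor product. \qed
\end{para}

The symmetric pseudomonoids for $\boxtimes$ are the locally bounded $\V$-categories with a symmetric monoidal closed structure whose product preserves $\E$ in each variable. Every object of such a $\V$-category is bounded, by \ref{facts}(3). So these are exactly the \emph{locally bounded closed $\V$-categories} of \cite[12.1]{LP}, and we obtain a way of combining any two bases of enrichment.

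\begin{cor}
If $\C$ and $\D$ are locally bounded closed $\V$-categories, then so is $\C\boxtimes\D$, with unit $I_\C\boxtimes I_\D$ and with $(X\boxtimes Y)\otimes(X'\boxtimes Y')\cong(X\otimes X')\boxtimes(Y\otimes Y')$.
\end{cor}

\begin{proof}
The right-hand side is a multimorphism in four variables. By two applications of \ref{universal}, it extends to a multimorphism in two variables from $\C\boxtimes\D$. Since restriction is fully faithful, the associativity, unit and symmetry constraints of $\C$ and $\D$ extend uniquely, and the extensions satisfy the coherence axioms.
\end{proof}

\section{Counterexamples}\label{counter}

We finish with three results, all for $\V=\Set$, that limit possible strengthenings of our theorems. The first shows that the categories of Freyd and Kelly are not closed under $\boxtimes$, although by \ref{algebras}(2) they are closed under the constructions of Section \ref{limits}. Let $\Born$ be the category of bornological sets, that is, sets with an ideal of \emph{bounded} subsets containing the singletons, and maps preserving boundedness. It is fibre-small and topological over $\Set$.

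\begin{prop}
There is no proper factorization system for which $\Born\boxtimes\Born$ is both locally bounded and $\E$-cowellpowered.
\end{prop}

\begin{proof}
For an infinite cardinal $\kappa$, let $F_\kappa(X,Y)$ be the set of matrices $f:X\times Y\to\{0,1\}$ whose restriction to each product of bounded sets has fewer than $\kappa$ distinct rows. This is contravariantly functorial in $X$ and $Y$. For fixed $Y$ it is represented by $\{0,1\}^Y$, where a set of functions is bounded iff it has fewer than $\kappa$ restrictions to each bounded subset of $Y$. For fixed $X$ it is represented by $\{0,1\}^X$, where a set of functions is bounded iff it separates each bounded subset of $X$ into fewer than $\kappa$ classes. These are bornologies because the cardinals below $\kappa$ are closed under finite sums and products. So $F_\kappa$ is a pairing.

An isomorphism $F_\kappa\cong F_\lambda$ is given by composition with a permutation of $F_\kappa(1,1)=\{0,1\}$, and so forces $F_\kappa=F_\lambda$. But if $\kappa<\lambda$ and every subset of $\kappa$ is declared bounded, then the $\kappa\times\kappa$ identity matrix lies in $F_\lambda$ and not in $F_\kappa$. So the $F_\kappa$ are pairwise non-isomorphic. On the other hand, a pairing $K$ admits at most $2^{|K(1,1)|}$ morphisms to $F_\kappa$, whatever $\kappa$ is. For any locally bounded structure, the $F_\kappa$ are therefore all $\E$-quotients of a small set of coproducts of generators.
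\end{proof}

For the remaining two results, let $\Haus$ be the category of Hausdorff spaces. It is locally $\aleph_0$-bounded with respect to surjections and subspace embeddings, and its epimorphisms are the maps with dense image.

\begin{prop}
There is a locally finitely presentable category $\C$ such that $\Mul(\C;\Haus)$ has no generator. Hence the tensor product of locally bounded categories is not closed.
\end{prop}

\begin{proof}
Let $\C$ be the reflective subcategory of $\Set^\omega$ consisting of the sequences of injections, with the monomorphisms as its right class. Every left adjoint $\C\to\Haus$ is left-class. A right adjoint $\Haus\to\C$ has the form $Z\mapsto(\Haus(A_n,Z))_n$ for a tower of epimorphisms $A_0\leftarrow A_1\leftarrow\cdots$. So $\Mul(\C;\Haus)$ is equivalent to the category of such towers.

Given a small set of towers, choose a regular cardinal $\lambda$ exceeding the cardinalities of all their spaces. Give $\mathbb{N}^\lambda$ the topology whose basic open sets prescribe fewer than $\lambda$ coordinates. It is Hausdorff, and every subset with fewer than $\lambda$ points is closed. Let $A_n$ be the subspace of functions that are eventually constant with value at least $n$. The $A_n$ are dense and decreasing, so they form a tower $A$, and their intersection is empty.

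Let $B\to A$ be a morphism from one of the given towers. The image of $B_{n+1}$ in $\mathbb{N}^\lambda$ is closed, and it is dense in the image of $B_n$. So these images all coincide. They lie in $\bigcap_nA_n$, and hence $B$ is empty. The given towers therefore fail to distinguish the two injections $A\to A+A$.

Finally, an internal hom from $\C$ to $\Haus$ would be a locally bounded category $\Z$ with $\Z\simeq\Mul(\Set;\Z)\simeq\Mul(\C;\Haus)$, which is impossible.
\end{proof}

\begin{prop}
Locally bounded categories are not closed under bilimits along arbitrary right adjoints. Thus the right-class hypothesis in \ref{bilimits} cannot be omitted.
\end{prop}

\begin{proof}
Let $\D$ be the topological category over $\Set$ whose objects are sets $S$ with a set $\mathcal{U}$ of ultrafilters on $S$. Let $P,Q:\Haus\to\D$ equip a space with its convergent ultrafilters and with all of its ultrafilters, respectively. Then $Q$ is a composite of right adjoints through $\Set$. The functor $P$ also has a left adjoint. It sends $(S,\mathcal{U})$ to the Hausdorff reflection of $S+\mathcal{U}$, taken with the finest topology in which each $u\in\mathcal{U}$ converges to the point $u$.

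The inverter of the inclusion $P\Rightarrow Q$ is the category of compact Hausdorff spaces. All of its monomorphisms and epimorphisms are regular, so it has only one proper factorization system. For every regular $\alpha$, the ordinal space $\alpha+1$ is the $\alpha$-filtered union of its subobjects $\beta+1$ with $\beta<\alpha$, none of which contains the top point. So the functor represented by the one-point space is not $\alpha$-bounded for any $\alpha$. By \ref{facts}(3), the inverter is not locally bounded.
\end{proof}

\end{document}
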